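\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[The Pl\"unnecke-Ruzsa inequality for Haar measure]{A short proof of the Pl\"unnecke-Ruzsa inequality in compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 28C10}

\begin{abstract}
Candela, Gonz\'alez-S\'anchez and de Roton proved the Pl\"unnecke-Ruzsa inequality for $K$-analytic subsets of compact abelian groups, using discretization, approximation by Lie groups and a capacitability theorem. We give a short direct proof that needs none of these tools. It runs Petridis's argument with finitely many translates, and then recovers the whole sumset from one finite open cover. The proof bounds the measure of the closure of $mB-nB$, with no regularity assumption on $B$. It therefore also settles the case of two arbitrary sets, which those authors left open.
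\end{abstract}

\maketitle

\section{Introduction}
\noindent If adding a finite set $B$ to a set $A$ enlarges $A$ only by a bounded factor, then all iterated sums and differences of $B$ are small. The Pl\"unnecke-Ruzsa inequality makes this precise. We write $kB$ for the $k$-fold sumset of $B$, with $0B=\{0\}$.

\begin{theorem}\label{thm:finite}
If finite non-empty sets $A,B$ in an abelian group satisfy $|A+B|\leq \alpha|A|$, then $|mB-nB|\leq\alpha^{m+n}|A|$ for all integers $m,n\geq 0$.
\end{theorem}

\noindent The original proofs, by Pl\"unnecke \cite{Plun} and Ruzsa \cite{Ruz89}, were graph-theoretic. The standard proof today is that of Petridis \cite{Pet}, and an entropic approach has appeared recently \cite{NNZ}.

This paper concerns the analogue for Haar measure. Throughout, $G$ is a compact Hausdorff abelian group, $\mu$ is its Haar probability measure, and \emph{measurable} means Haar measurable. A subset of $G$ is \emph{$K$-analytic} if it is a continuous image of a $K_{\sigma\delta}$ subset of a compact Hausdorff space. Such sets are measurable, and so are their sums and differences (see \cite[Section 1]{CGR}). Candela, Gonz\'alez-S\'anchez and de Roton obtained the following result \cite[Theorem 1.3]{CGR}.

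\begin{theorem}\label{thm:CGR}
If $A,B\subset G$ are $K$-analytic and $0<\mu(A+B)\leq\alpha\,\mu(A)$, then $\mu(mB-nB)\leq\alpha^{m+n}\mu(A)$ for all integers $m,n\geq 0$.
\end{theorem}

\noindent Their proof has three stages. Closed sets in $\mathbb{T}^d\times Z$, with $Z$ finite, are discretized so that Pl\"unnecke's theorem for finite sets applies. A general group is then approximated by Lie quotients, using the Stone-Weierstrass theorem and Pontryagin duality. Finally, a capacitability theorem leads from closed sets to $K$-analytic ones.

We replace all three stages by one argument, which takes place in $G$ itself and does not assume Theorem \ref{thm:finite}. It proves a stronger statement.

\begin{theorem}\label{thm:main}
Let $A\subset G$ be measurable with $\mu(A)>0$, let $B\subset G$ be any non-empty set, and suppose that
\begin{equation}\label{eq:hyp}
\mu(A+E)\leq \alpha\,\mu(A)\quad\text{for every finite set }E\subset B.
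\end{equation}
Then $\mu\big(\,\overline{mB-nB}\,\big)\leq\alpha^{m+n}\mu(A)$ for all integers $m,n\geq0$.
\end{theorem}

\noindent Theorem \ref{thm:CGR} is an immediate consequence: its hypothesis gives $\mu(A)>0$ and $B\neq\emptyset$, and it gives \eqref{eq:hyp} because $A+E\subset A+B$. Thus $K$-analyticity is needed only to make the measures in Theorem \ref{thm:CGR} meaningful. The same method strengthens the variant for connected groups in \cite[Theorem 1.4]{CGR}.

\begin{theorem}\label{thm:connected}
Let $G$ be connected and let $A,B,\alpha$ be as in Theorem \ref{thm:main}. If $n\geq1$ and $\alpha^n\mu(A)<1$, then $\mu\big(\,\overline{nB}\,\big)\leq(\alpha^n-1)\,\mu(A)$.
\end{theorem}

Let us say what is borrowed. The combinatorial core is Petridis's argument \cite{Pet}, in the submodular form that Tao gave it following Hamidoune \cite[Sections 2 and 4]{Tao-small}, together with Ruzsa's triangle inequality. Ruzsa \cite{Ruz97} had already proved Pl\"unnecke-type inequalities for compact sets in locally compact abelian groups (see the account in \cite[Section 2.2]{FMZ}). Closest to our method is the work of Bj\"orklund and Fish \cite{BF}, continued by Bulinski and Fish \cite{BuF}, on measure-preserving actions of countable abelian groups. Bj\"orklund and Fish apply Petridis's argument to approximate minimizers. This creates errors that grow with the number of translates, and they reach infinite sets through further increment and weak compactness arguments.

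The simplification here comes from two observations. First, a decreasing sequence of sets produces an exact minimizer $X$, which serves all finite subsets of $B$ at once and leaves no error terms. Second, the triangle inequality loses almost nothing when the difference set is thickened by a small neighbourhood of $0$ that depends only on $X$. By compactness, finite subsets of $B$ then suffice, so we never have to measure a sum of two infinite sets.

Sections \ref{sec:finite} and \ref{sec:arbitrary} carry out these two steps and contain the whole proof of Theorem \ref{thm:main}. Section \ref{sec:further} treats two arbitrary sets and proves Theorem \ref{thm:connected}.

\section{The case of finitely many translates}\label{sec:finite}
\noindent Let $A,B,\alpha$ be as in Theorem \ref{thm:main}. The goal of this section is the following.

\begin{proposition}\label{prop:X}
There is a measurable set $X\subset A$ with $\mu(X)>0$ such that $\mu(X+kE)\leq\alpha^k\mu(X)$ for every finite set $E\subset B$ and every integer $k\geq0$.
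\end{proposition}

\noindent For measurable $S\subset G$, put
\[
\sigma(S)=\sup_{E\subset B,\ E\text{ finite}}\mu(S+E),\qquad \phi(S)=\sigma(S)-\alpha\,\mu(S).
\]
The function $\phi$ is bounded and translation invariant, $\phi(\emptyset)=0$, and \eqref{eq:hyp} says that $\phi(A)\leq0$. It is also submodular:
\begin{equation}\label{eq:submod}
\phi(S\cup T)+\phi(S\cap T)\leq\phi(S)+\phi(T).
\end{equation}
Indeed, for finite sets $E_1,E_2\subset B$ with union $E$, the sets $(S\cup T)+E_1$ and $(S\cap T)+E_2$ lie in the union and in the intersection, respectively, of $S+E$ and $T+E$. So their measures add up to at most $\mu(S+E)+\mu(T+E)\leq\sigma(S)+\sigma(T)$. Taking suprema gives \eqref{eq:submod} for $\sigma$, and $\mu$ satisfies it with equality.

The next lemma is an instance of the usual exhaustion argument of measure theory. (For a related result on minima of submodular functions, attributed to Lov\'asz, see \cite[Lemma 6.5]{BIS}.)

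\begin{lemma}\label{lem:min}
There is a measurable set $X\subset A$ with $\mu(X)>0$ such that $\phi(X)\leq\phi(Y)$ for every measurable set $Y\subset X$.
\end{lemma}

\begin{proof}
All sets in this proof are measurable. If $\phi(Y)\geq0$ for every $Y\subset A$, take $X=A$. Otherwise choose $X_0\subset A$ with $\phi(X_0)<0$, and then successively choose $X_j\subset X_{j-1}$ with
\[
\phi(X_j)\leq\phi(X_{j-1})\quad\text{and}\quad \phi(X_j)\leq\inf_{Y\subset X_{j-1}}\phi(Y)+\tfrac1j .
\]
Let $X=\bigcap_j X_j$. Since $\sigma(X)\leq\sigma(X_j)$ and $\mu(X_j)\to\mu(X)$, we have $\phi(X)\leq\lim_j\phi(X_j)$. This limit is at most $\phi(Y)$ for every $Y\subset X$. It is also negative, which forces $\mu(X)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}]
Take $X$ from Lemma \ref{lem:min}. For measurable $S\subset G$ and $g\in G$, inequality \eqref{eq:submod} and translation invariance give
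\[
\phi\big(S\cup(X+g)\big)\;\leq\;\phi(S)+\phi(X)-\phi\big((S-g)\cap X\big)\;\leq\;\phi(S).
\]
Starting from $S=\emptyset$ and adding one translate of $X$ at a time, we obtain $\phi(X+F)\leq0$ for every finite set $F\subset G$. Hence $\mu(X+F+E)\leq\alpha\,\mu(X+F)$ for every finite $E\subset B$. Take $F=(k-1)E$ and use induction on $k$.
\end{proof}

\section{Extension to arbitrary sets}\label{sec:arbitrary}
\noindent We need one textbook fact about convolutions (see \cite[Section 1.1]{Rudin}): for measurable $S,T\subset G$, the function
\begin{equation}\label{eq:conv}
z\mapsto\mu\big(S\cap(T+z)\big)\quad\text{is continuous and has integral }\mu(S)\,\mu(T).
\end{equation}
The following lemma combines the usual proof of Ruzsa's triangle inequality (compare \cite[Lemma 3.2]{Tao-prod}) with that of the Steinhaus-Weil theorem.

\begin{lemma}\label{lem:triangle}
Let $X\subset G$ be measurable and let $0<t<\mu(X)$. Then there is an open neighbourhood $V$ of $0$ such that, for all finite sets $C,D\subset G$,
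\[
t\,\mu(C-D+V)\leq\mu(X+C)\,\mu(X+D).
\]
\end{lemma}

\begin{proof}
The set $V=\{v\in G:\mu(X\cap(X+v))>t\}$ contains $0$ and is open by \eqref{eq:conv}. If $z=c-d+v$ with $c\in C$, $d\in D$ and $v\in V$, then
\[
(X+C)\cap(X+D+z)\;\supset\;\big(X\cap(X+v)\big)+c,
\]
so the left side has measure greater than $t$. Integrate over $z$ and use \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $X$ from Proposition \ref{prop:X}, fix $0<t<\mu(X)$, and take $V$ from Lemma \ref{lem:triangle}. Let $K=\overline{mB-nB}$. For each $z\in K$ the neighbourhood $z-V$ meets $mB-nB$, so the open sets $w+V$ with $w\in mB-nB$ cover $K$. As $K$ is compact, finitely many of them suffice. The corresponding points $w$ can be written using finitely many elements of $B$, so $K\subset mE-nE+V$ for some finite set $E\subset B$. Therefore
\[
t\,\mu(K)\;\leq\;\mu(X+mE)\,\mu(X+nE)\;\leq\;\alpha^{m+n}\mu(X)^2.
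\]
Letting $t\to\mu(X)$ gives $\mu(K)\leq\alpha^{m+n}\mu(X)\leq\alpha^{m+n}\mu(A)$.
\end{proof}

\noindent This completes the proof of Theorem \ref{thm:main}, and with it that of Theorem \ref{thm:CGR}.

\section{On further consequences of the argument}\label{sec:further}

\subsection{Two arbitrary sets}
Let $\mu_*$ and $\mu^*$ denote inner and outer Haar measure. Theorem 5.1 of \cite{CGR} is a version of Theorem \ref{thm:CGR} for $\mu_*$ in which $A$ is arbitrary and $B$ is $K$-analytic. The discussion following it leaves open whether $B$ can be arbitrary too. It can, and outer measure works equally well.

\begin{corollary}\label{cor:arbitrary}
Let $\nu$ be either $\mu_*$ or $\mu^*$, and let $A,B\subset G$ be any sets with $0<\nu(A+B)\leq\alpha\,\nu(A)$. Then $\mu\big(\,\overline{mB-nB}\,\big)\leq\alpha^{m+n}\nu(A)$ for all integers $m,n\geq0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to find a measurable set $A'$ such that $\mu(A')=\nu(A)$ and $\mu(A'+E)\leq\nu(A+B)$ for all finite $E\subset B$.

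If $\nu=\mu_*$, any measurable $A'\subset A$ with $\mu(A')=\mu_*(A)$ will do. If $\nu=\mu^*$, choose measurable sets $A'\supset A$ and $W\supset A+B$ with $\mu(A')=\mu^*(A)$ and $\mu(W)=\mu^*(A+B)$. For $b\in B$, the measurable set $A'\cap(W-b)$ contains $A$, so it has full measure in $A'$. Thus $A'+b\subset W$ up to a null set, and $\mu(A'+E)\leq\mu(W)$ for all finite $E\subset B$.
\end{proof}

\subsection{Connected groups}
Here we use Kneser's inequality \cite{Knes}: if $G$ is connected and $S,T\subset G$ are non-empty and compact, then $\mu(S+T)\geq\min\{1,\mu(S)+\mu(T)\}$. To apply it, we turn inclusions that hold up to null sets into true inclusions, by the standard device of passing to points of high density.

\begin{proof}[Proof of Theorem \ref{thm:connected}]
Take $X$ from Proposition \ref{prop:X}, and let $s$ be the supremum of $\mu(X+nE)$ over finite sets $E\subset B$. Choose finite subsets $E_1\subset E_2\subset\cdots$ of $B$ with $\mu(X+nE_j)\to s$, and put $Y=\bigcup_j(X+nE_j)$. Then $\mu(Y)=s\leq\alpha^n\mu(X)<1$. For $c\in nB$, the definition of $s$ gives $\mu(Y\cup(X+c))\leq s$, and hence
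\begin{equation}\label{eq:ae}
\mu\big(Y\cap(X+c)\big)=\mu(X).
\end{equation}
By \eqref{eq:conv}, this equality extends to every $c$ in $C=\overline{nB}$.

For an open neighbourhood $U$ of $0$ and a measurable set $S$, put
\[
f_{S,U}(x)=\frac{\mu(S\cap(x+U))}{\mu(U)},\qquad S_U=\big\{x\in G:f_{S,U}(x)\geq\tfrac12\big\}.
\]
The set $S_U$ is closed by \eqref{eq:conv}. As $U$ shrinks to $0$, we have $f_{S,U}\to1_S$ in $L^1(G)$ (see \cite[Section 1.1]{Rudin}), so $\mu(S\triangle S_U)\leq2\,\|f_{S,U}-1_S\|_{1}\to0$.

By \eqref{eq:ae} we have $f_{Y,U}(x+c)\geq f_{X,U}(x)$ for all $x\in G$ and $c\in C$, whence $X_U+C\subset Y_U$. For small $U$ the set $X_U$ is non-empty and $\mu(Y_U)<1$, so Kneser's inequality gives $\mu(X_U)+\mu(C)\leq\mu(Y_U)$. In the limit we obtain
\[
\mu(C)\leq\mu(Y)-\mu(X)\leq(\alpha^n-1)\,\mu(X)\leq(\alpha^n-1)\,\mu(A),
\]
where the last step uses that $\alpha\geq1$ by \eqref{eq:hyp}.
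\end{proof}

\end{document}
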